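\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{On Domination Exponents for Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The domination exponent $C(G,H)$ is the least $c\geq 0$ for which the
homomorphism densities satisfy $t(G,T)\geq t(H,T)^c$ in every graph $T$.
Blekherman, Raymond, Razborov and Wei determined it when $G$ is an even cycle
and $H$ is a Hamiltonian graph with no more vertices than $G$. They deduced
that no finite list of graph sequences realizes all domination exponents.
Their proofs use finite projective planes and Ramsey's theorem. We give short
proofs of both results that use neither. Our extremal graph joins two words
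when they agree in exactly one position, and its cycles are counted by a
single union bound. We also recover their bounds for two odd cycles.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{homomorphism
density} $t(H,T)$ is the probability that independent uniform vertices of $T$,
one for each vertex of $H$, are adjacent along every edge of $H$. We write
$C_m$ for the cycle of length $m$. We put $C_2=K_2$ and count this graph as
Hamiltonian.

One of the simplest ways to compare two densities is an inequality
\[
t(G,T)\geq t(H,T)^c
\]
valid for all $T$. The best such $c$ is the \emph{domination exponent}
$C(G,H)$. Kopparty and Rossman \cite{KR} introduced the corresponding
parameter for homomorphism numbers, and Stoner \cite{Stoner} developed the
version for densities. Sidorenko's conjecture is the assertion that
$C(G,K_2)=e(G)$ for bipartite $G$. By a recent preprint of Chen \cite{Chen},
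even the question whether $C(G,H)\leq 1$ is undecidable.

For cycles much more is known. For even $m\geq \ell\geq 3$, Stoner
\cite[Section 4]{Stoner} used eigenvalues to show that
\[
C(C_m,C_\ell)\leq \frac{m(m-2)}{m\ell-m-\ell}.
\]
Blekherman, Raymond, Razborov and Wei \cite[Theorems 4.1 and 4.2]{BRRW} proved
that equality holds, also when $C_\ell$ is replaced by any Hamiltonian graph on
$\ell$ vertices. From this formula they derived that finitely many sequences of
graphs or graphons cannot realize the exponents of all pairs of even cycles
\cite[Theorem 2.6]{BRRW}. This answered \cite[Question 6.4]{Stoner}.

Their argument has two main steps. For the formula, they place cliques on a
suitable number of lines of a projective plane. They sort closed walks by the
number of lines used, cut each walk into arcs, and count the endpoints and the
interior points of the arcs separately. (For $H=C_\ell$ with $\ell$ even, they
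also give a construction based on counts of closed walks in sparse random
bipartite graphs \cite[Theorem 4.3]{BRRW}.) For the optimizers, they show that
the formula is not multiplicative along triples of cycles, color each pair of
cycles by an optimizer, and apply Ramsey's theorem.

\subsection{Our Results}

We prove the formula and the theorem on optimizers in full, with a simpler
argument for each of the two steps.

In Section~\ref{sec:prelims}, we observe that an optimizer for $(C_m,C_4)$
\emph{determines} $m$, which can be read off from its densities of edges and
$4$-cycles. So $N$ sequences must miss one of the $N+1$ pairs
$(C_6,C_4),(C_8,C_4),\ldots,(C_{2N+6},C_4)$. This is
Theorem~\ref{thm:optimizers}. It strengthens \cite[Theorem 2.6]{BRRW}: one
cycle is fixed, and the length of the other is bounded linearly in $N$ instead
of by a multicolor Ramsey number.

In Section~\ref{sec:cycles}, we prove the formula (Theorem~\ref{thm:even}). The
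target graph has words as vertices, and two words are adjacent when they agree
in exactly one position. The positions of a random word are independent, and
every proper subgraph of a cycle is a forest. Hence all ways of closing a walk
that use more than one position have exactly the same probability, and there is
no need to classify them.

Both proofs are complete by the end of Section~\ref{sec:even}. They take from
outside only the spectral theorem and H\"older's inequality. As a supplement,
Section~\ref{sec:odd} recovers the bounds for two odd cycles from
\cite[Theorems 4.6 and 4.7]{BRRW}. We do not revisit the other computations of
that paper, such as those for paths.

Several ingredients come from earlier work. The upper bound in
Theorem~\ref{thm:even} and its proof through Lemma~\ref{lem:spectral} are
Stoner's. The plan of overlaying many cliques, until the cycles inside one
clique balance those that pass through several, is from \cite{BRRW}. Our target
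is a distance graph of the Hamming scheme. It is a close relative of the random
intersection graphs of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS},
where subgraphs are also counted by recording which shared attribute accounts
for each edge. What is new here is the use of this graph as an optimizer and
the direct argument for Theorem~\ref{thm:optimizers}.

\section{Preliminaries and the theorem on optimizers}\label{sec:prelims}

We first record the spectral estimate behind all the upper bounds. We then see
what it forces on a sequence that is asymptotically extremal.

\subsection{General facts about domination exponents and cycle densities}

\begin{definition}
The \emph{homomorphism density domination exponent} $C(G,H)$ is the least
$c\geq 0$ such that $t(G,T)\geq t(H,T)^c$ for every graph $T$. A sequence
$\{T_n\}$ of graphs or graphons \emph{realizes} $C(G,H)$ if $0<t(H,T_n)<1$ for
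all large $n$ and
\[
\frac{\log t(G,T_n)}{\log t(H,T_n)}\longrightarrow C(G,H).
\]
\end{definition}

For a graph $T$, let $\lambda=(\lambda_i)$ list the eigenvalues of its
adjacency matrix divided by $v(T)$. For a graphon $T$, let it list the
eigenvalues of the associated integral operator. In both cases the $\lambda_i$
are real, and
\begin{equation}\label{eq:facts}
t(C_j,T)=\sum_i\lambda_i^j\quad (j\geq 3),\qquad\qquad
\sum_i\lambda_i^2\leq t(K_2,T)\leq \max_i|\lambda_i|;
\end{equation}
see \cite[Section 7.5]{LL12}. The first inequality is
$\int T^2\leq\int T$, and the second is the Rayleigh bound for the constant
function.

\begin{lemma}[Stoner]\label{lem:spectral}
Let $m\geq 4$ be even and let $2\leq\ell\leq m$. For a graph or graphon $T$,
put $p=t(K_2,T)$ and $\tau=t(C_m,T)^{1/m}$. Then
\[
p\leq\tau\qquad\text{and}\qquad
t(C_\ell,T)^{m-2}\leq p^{m-\ell}\,\tau^{m(\ell-2)}.
\]
\end{lemma}

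\begin{proof}
As $m$ is even, $\tau=\|\lambda\|_m\geq\max_i|\lambda_i|\geq p$. The second
claim is an identity if $\ell=2$ or $\ell=m$. Otherwise it follows from
\eqref{eq:facts} and H\"older's inequality
\[
\Bigl(\sum_i|\lambda_i|^\ell\Bigr)^{m-2}\leq
\Bigl(\sum_i\lambda_i^2\Bigr)^{m-\ell}
\Bigl(\sum_i\lambda_i^m\Bigr)^{\ell-2}.\qedhere
\]
\end{proof}

\subsection{How many optimizers are needed?}

The next proof uses the value $C(C_m,C_4)=\frac{m(m-2)}{3m-4}$, which is
established independently in Theorem~\ref{thm:even}.

\begin{theorem}\label{thm:optimizers}
A sequence of graphs or graphons realizes $C(C_m,C_4)$ for at most one even
$m\geq 6$. Consequently, given any $N$ such sequences, there is an
$m\in\{6,8,\ldots,2N+6\}$ for which none of them realizes $C(C_m,C_4)$.
\end{theorem}

\begin{proof}
Suppose that $\{T_n\}$ realizes $C(C_m,C_4)$. For large $n$, put
\[
x_n=\frac{\log t(K_2,T_n)}{\log t(C_4,T_n)},\qquad
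y_n=\frac{\log t(C_m,T_n)}{m\log t(C_4,T_n)},
\]
so that $y_n\to\frac{m-2}{3m-4}$. Take logarithms in Lemma~\ref{lem:spectral}
with $\ell=4$, and divide by the negative number $\log t(C_4,T_n)$. This gives
\[
y_n\leq x_n\leq\frac{m-2-2my_n}{m-4}.
\]
Both bounds tend to $\frac{m-2}{3m-4}$, and therefore so does $x_n$. This limit
is strictly increasing in $m$, whereas $x_n$ does not depend on $m$.
\end{proof}

\section{Domination exponents for cycles}\label{sec:cycles}

We treat even cycles first. The construction does not depend on parity, so it
will serve for odd cycles as well.

\subsection{Characterization of $C(C_m,H)$ for even $m$}\label{sec:even}

The whole lower bound is contained in the following lemma.

\begin{lemma}\label{lem:words}
Let $m\geq 3$, let $H$ be a graph on $\ell\geq 2$ vertices, and let $c\geq 0$.
If $t(C_m,T)\geq t(H,T)^c$ for all graphs $T$, then
$c\geq\frac{m(m-2)}{m\ell-m-\ell}$.
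\end{lemma}

\begin{proof}
Let $q$ be a large integer and put $b=q^{m-1}$. The vertices of $T$ are the
words of length $q$ over an alphabet of $b$ letters. Two words are adjacent if
they agree in exactly one position.

Place independent uniform words on the vertices of $C_m$. Label each edge of
$C_m$ by one of the $q$ positions, and consider the event that the two words on
each edge agree in the position given by its label. For each of the $q$
constant labelings, this event has probability $b^{1-m}$. For any other
labeling, the edges with a given label form a forest. Removing leaves one at a
time shows that each edge of this forest contributes a factor $1/b$. Different
positions are independent, so the probability is $b^{-m}$. By the union bound,
\[
t(C_m,T)\leq qb^{1-m}+q^mb^{-m}=2q^{-m(m-2)}.
\]

Now take $\ell$ independent uniform words. They form a clique if they all agree
in position $i$ and no two of them agree anywhere else. The first condition has
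probability $b^{1-\ell}$. The second is independent of the first, and fails
with probability at most $\binom{\ell}{2}q/b\leq\frac12$. The $q$ choices of
$i$ give disjoint events, so
\[
t(H,T)\geq t(K_\ell,T)\geq\tfrac12\,qb^{1-\ell}=\tfrac12\,q^{-(m\ell-m-\ell)}.
\]
Letting $q\to\infty$ in $t(C_m,T)\geq t(H,T)^c$ gives
$c\,(m\ell-m-\ell)\geq m(m-2)$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{BRRW}}]\label{thm:even}
Let $m\geq 4$ be even, let $2\leq\ell\leq m$, and let $H$ be a Hamiltonian
graph on $\ell$ vertices. Then
\[
C(C_m,H)=\frac{m(m-2)}{m\ell-m-\ell}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:words} gives the lower bound. For the upper bound, note that $H$
contains $C_\ell$, so Lemma~\ref{lem:spectral} yields
\[
t(H,T)^{m-2}\leq t(C_\ell,T)^{m-2}\leq\tau^{(m-\ell)+m(\ell-2)}
=t(C_m,T)^{(m\ell-m-\ell)/m}.\qedhere
\]
\end{proof}

\subsection{Bounds for $C(C_m,C_\ell)$ for odd $m$ and $\ell$}\label{sec:odd}

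For the upper bound we follow \cite{BRRW} in splitting the long cycle by a
chord and in using tensor powers. Their recursive deletion of edges is replaced
by a single threshold.

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{BRRW}}]\label{thm:odd}
Let $m>\ell\geq 3$ be odd. Then
\[
\frac{m(m-2)}{m\ell-m-\ell}\leq C(C_m,C_\ell)\leq
\begin{cases}
\dfrac{m+1}{\ell} & \text{if } m<2\ell-2,\\[2ex]
\dfrac{(m-1)(m-\ell+1)-1}{(\ell-1)(m-\ell+1)-1} & \text{if } m>2\ell-2.
\end{cases}
\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:words}. For the upper bound, let
$r=m-\ell+2$, which is even and at least $4$. Put $c=r/\ell$ if $r<\ell$, and
$c=\frac{r(r-2)}{r\ell-r-\ell}$ if $r>\ell$. Then $C(C_r,C_\ell)\leq c$, by
$\|\lambda\|_\ell\leq\|\lambda\|_r$ in the first case and by
Theorem~\ref{thm:even} in the second. In both cases the claimed upper bound
equals $\gamma=1+(1-1/r)c$.

Let $T$ have $n$ vertices and adjacency matrix $A$, and put $s=t(C_m,T)$. Give
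each edge $xy$ the weight $w(x,y)=(A^{\ell-1})_{xy}/n^{\ell-2}$. For
$\theta>0$, let $T_\theta$ be the spanning subgraph formed by the edges of
weight at least $\theta$, and let $A_\theta$ be its adjacency matrix. We have
$A^{\ell-1}\geq\theta n^{\ell-2}A_\theta$ and $A\geq A_\theta$ entrywise, so
\[
s=n^{-m}\operatorname{tr}(A^{\ell-1}A^{r-1})\geq\theta\,t(C_r,T_\theta).
\]
It follows that $t(C_\ell,T_\theta)\leq(s/\theta)^{1/c}$ and, by
Lemma~\ref{lem:spectral}, that $t(K_2,T_\theta)\leq(s/\theta)^{1/r}$.

A closed walk of length $\ell$ in $T$ either lies in $T_\theta$, or uses an
edge of weight less than $\theta$ at one of its $\ell$ steps. Summing over
ordered pairs of adjacent vertices, we obtain
\begin{align*}
t(C_\ell,T)
&\leq t(C_\ell,T_\theta)+\frac{\ell}{n^2}\sum_{x\sim y}\min\{w(x,y),\theta\}\\
&= t(C_\ell,T_\theta)+\ell\int_0^\theta t(K_2,T_u)\,du
\;\leq\;(s/\theta)^{1/c}+2\ell\, s^{1/r}\theta^{1-1/r}.
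\end{align*}
Choose $\theta=s^{1-c/\gamma}$, or $\theta=1$ if $s=0$. The result is
$t(C_\ell,T)\leq(2\ell+1)\,t(C_m,T)^{1/\gamma}$. Densities are multiplicative
under tensor products of targets. Applying the inequality to the $k$-th tensor
power of $T$ therefore replaces the constant by $(2\ell+1)^{1/k}$, and we let
$k\to\infty$.
\end{proof}

\section{Open questions}

The exact exponent for two odd cycles is asked for in \cite[Problem 4]{BRRW},
and we have not narrowed the gap in Theorem~\ref{thm:odd}. The proof of
Theorem~\ref{thm:even} uses the parity of $m$ only in
Lemma~\ref{lem:spectral}, which suggests the following form of the question.

\begin{problem}
Is the bound of Lemma~\ref{lem:words} sharp for $H=C_\ell$ whenever
$m>\ell\geq 3$ are odd? In the first case, the known bounds are
$\frac{15}{7}\leq C(C_5,C_3)\leq\frac{11}{5}$.
\end{problem}

\end{document}
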